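# The sceptical *p*-value with a data-dependent sample size: worst-case Type-I error rate and exact recalibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** The controlled sceptical $p$-value has overall Type-I error rate exactly $\alpha^2$, provided the variance ratio of the two studies is fixed in advance. In practice this ratio depends on the data, because the replication sample size is computed from the original result. We remove the assumption. We derive the exact worst-case null distribution over all ways of choosing the variance ratio from a given range, and a recalibration that is valid under all of them. If the replication is at least as large as the original study, the error rate is inflated by a factor below $1+(2\pi e)^{-1/2}\log 2\approx1.168$, and this constant is best possible. Without a restriction the worst-case factor is $(2\pi e)^{-1/2}\log\log(1/\alpha)+O(1)$. No constant correction therefore works at all levels, but the threshold $0.02$ keeps the rate below $0.025^2$ under every design.

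## 1 Introduction

The usual benchmark for replication success is the two-trials rule, which asks for two results that are significant at one-sided level $\alpha$. If both effects are null, its Type-I error (T1E) rate is $\alpha^2$. The sceptical $p$-value of Held (2020a) is an alternative that also uses the ratio $c$ of the original to the replication variance. Micheloud, Balabdaoui and Held (2023) derived its null distribution for each $c$, extending the case $c=1$ of Held (2020b). Their *controlled* sceptical $p$-value $p_S^*$ has overall T1E rate exactly $\alpha^2$.

That theorem treats $c$ as a constant, as does later work on the method (Held, 2024; Micheloud and Held, 2024). But $c$ is the relative sample size, and Micheloud et al. (2023, Section 3.4) themselves choose it from the original result. Success is then decided on pieces of different regions, and the overall T1E rate need not be $\alpha^2$. They examine the conditional T1E rate of this procedure numerically. To our knowledge its overall rate has not been analysed.

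The same difficulty arises in adaptive clinical trials. Proschan and Hunsberger (1995) found the largest T1E rate of the naive $z$-test by maximising the conditional error over the second-stage sample size; see also Graf and Bauer (2011). We borrow that principle. The difficulty can be avoided with a combination rule that is fixed beforehand (Bauer and Köhne, 1994). Examples are the sum of $p$-values (Held, Pawel and Micheloud, 2024) and the sceptical $p$-value with a tuning constant in place of $c$ (Held, 2024). These rules no longer use the actual variance ratio.

Here we extend the theorem of Micheloud et al. to an arbitrary data-dependent variance ratio. Section 2 derives the exact worst-case null distribution, which reduces to theirs when only one value of $c$ is allowed. Section 3 gives sharp bounds on the inflation and the recalibrated $p$-value, and then considers sample sizes based on conditional power. Section 4 contains an application and Section 5 a discussion. Proofs are in the Supporting Material (SM).

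## 2 A statistical framework for data-dependent designs

Let $z_o$ and $z_r$ be the test statistics of the original and the replication study. They are normal with known standard errors $\sigma_o$ and $\sigma_r$, and $c=\sigma_o^2/\sigma_r^2$. Throughout, $0<\alpha<1/2$ and $z_\alpha=\Phi^{-1}(1-\alpha)$. For $0<c<\infty$, the criterion $p_S^*(c)\le\alpha$ holds on the region

$$
R_c=\{z_o,z_r>\sqrt y:\ (z_o^2-y)(z_r^2-y)\ge cy^2\}. \tag{1}
$$

Here $y=y_c$ is chosen so that $R_c$ has probability $\alpha^2$ for independent standard normal $z_o,z_r$. The partial T1E rate, where only one effect need be null, is at most $\gamma_c(\alpha)=1-\Phi(\sqrt{y_c})$. For equal variances,

$$
y_1=\zeta^2/4,\qquad \zeta=\Phi^{-1}(1-2\alpha^2).
$$

We include the two limiting cases of Micheloud et al.: $R_0$ is the region of the two-trials rule, and $R_\infty$ thresholds the product $z_oz_r$. The $p$-value $p_S^*(c)$ is continuous on $[0,\infty]$.

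### 2.1 Designs and Type-I error rates

Fix a range $0\le c_0\le c_1\le\infty$. A *design* is a random variable $C\in[c_0,c_1]$ that is determined before the replication, from the original study and any outside information. If both effects are null, $z_r$ is standard normal given $z_o$ and $C$. So $z_o$ and $z_r$ are independent standard normal under every design, and $\Pr$ refers to this situation. The overall T1E rate of a design is $\Pr\{p_S^*(C)\le\alpha\}$.

We call a design *monotone* if $C$ is a non-increasing function of $z_o$, so that weaker original results receive larger replications.

### 2.2 Success regions

Put

$$
A=(z_o^2+z_r^2)/2,\qquad P=z_o^2z_r^2,\qquad m=\sqrt c\,y,\qquad L=y+m .
$$

In these coordinates the boundary of (1) is a straight line:

$$
R_c=\{z_o,z_r>0:\ A\ge L,\ P\ge\ell_c(A)\},\qquad \ell_c(A)=L^2+2y(A-L). \tag{2}
$$

This form also covers $c=0$, where $m=0$ and $L=z_\alpha^2$, and $c=\infty$, where $y=0$ and $L=m$.

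For $0<c<\infty$, let $a=2m$ and $b=L^2/(2y)\ge a$. Let $\xi>0$ be a random variable with density

$$
f(\xi)\propto\frac{e^{-\xi}}{\sqrt{\xi(\xi+a)(\xi+b)}}, \tag{3}
$$

which is the null density of $A-L$ along the boundary. We need three of its expectations:

$$
\mu=\mathrm E\,\xi,\qquad \delta=\mathrm E(\xi-\mu)_+,\qquad h=\mathrm E\,\frac{mL+y\xi}{L+\xi}. \tag{4}
$$

**Lemma 1.** *As $c$ increases, $y$ is strictly decreasing and $m$, $L$ and $\mu$ are strictly increasing. For fixed $A$, the function $c\mapsto\ell_c(A)$ strictly decreases while $L_c+\mu_c<A$ and strictly increases afterwards.*

Geometrically, the boundary line turns about its centre of mass, as in Dupin's description of floating bodies (see Nagy, Schütt and Werner, 2019). The lemma says that this centre moves in one direction only.

### 2.3 The null distribution in the worst case

By Lemma 1 the quantities (4) can be regarded as functions of $y=y_c$. Define

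$$
K=K(\alpha;c_0,c_1)=1+\int_{y_{c_1}}^{y_{c_0}}\frac{\delta}{h}\,dy. \tag{5}
$$

**Theorem 1.** *Let $0\le c_0\le c_1\le\infty$ and $0<\alpha<1/2$.*

*(a) Every design satisfies*

$$
\Pr\{p_S^*(C)\le\alpha\}\ \le\ \Pr\Big\{\min_{c_0\le c\le c_1}p_S^*(c)\le\alpha\Big\}\ =\ \alpha^2K .
$$

*Equality holds for a design that depends on $z_o$ alone.*

*(b) The largest overall T1E rate of a monotone design is $\alpha^2(1+K)/2$.*

For $c_0=c_1$ we have $K=1$, which is the theorem of Micheloud et al. For every wider range $K>1$, so their error guarantee fails for some monotone design. The bound in (a) also covers a value of $c$ that is picked as a tuning constant after both studies have been seen.

### 2.4 Properties of the sceptical *p*-value

Micheloud et al. (2023, Section 2.6) proved that $p_S^*$ increases with $c$ if $z_o=z_r$. They described two further patterns from inspection of its derivative. Lemma 1 shows that these are the only patterns and locates the border between them. Let $\mathcal K_0$ and $\mathcal K_1$ be the modified Bessel functions of the second kind.

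**Proposition 1.** *Let $z_o,z_r>0$. The function $c\mapsto p_S^*(c)$ is strictly increasing if $z_o=z_r$. It is strictly decreasing if $A\ge z_oz_r\,\mathcal K_1(z_oz_r)/\mathcal K_0(z_oz_r)$. In all other cases it first decreases and then increases.*

## 3 Type-I error control

### 3.1 The size of the inflation

Write

$$
\kappa=(2\pi e)^{-1/2}=0.24197\ldots,\qquad \Delta=\log\frac{1+c_0^{-1/2}}{1+c_1^{-1/2}} .
$$

**Theorem 2.** *Let $c_0<c_1$.*

*(a) If $0<c_0<c_1<\infty$, then for every $\alpha$*

$$
K<1+\tfrac12\kappa\log(c_1/c_0).
$$

*The right side is the supremum of $K$ over all levels and all ranges with the given ratio $c_1/c_0$.*

*(b) If $c_0>0$, then $K\le1+\kappa\Delta\{1+1/(2z_\alpha^2)\}$, and $K\to1+\kappa\Delta$ as $\alpha\downarrow0$. If in addition $c_0\le1$ or $c_1\le13$, then*

$$
K<1+\kappa\Delta\quad\text{for every }\alpha, \tag{6}
$$

*so this bound is best possible for each such range. Some restriction is needed: if $c_0\ge81$, then (6) fails for all small $\alpha$.*

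*(c) For the unrestricted range $[0,\infty]$ and every $\alpha$,*

$$
1+\kappa\{\log(1+\zeta^2)-\tfrac32\}\ <\ K\ <\ 1+\kappa\log(2+\tfrac{12}{5}\zeta^2).
$$

*In particular $K=\kappa\log\log(1/\alpha)+O(1)$ as $\alpha\downarrow0$.*

The constant $\kappa$ also appears in the integral of the maximised likelihood of a normal scale family, the normalising constant of Shtarkov (1987).

For the unrestricted range, SM E sharpens (c) at the usual levels:

$$
K(\alpha)>1.24\ \text{ for }\alpha\le0.025,\qquad K(0.025)<1.55,\qquad K(0.02)<1.56. \tag{7}
$$

Since $1.56\times0.02^2<0.025^2$, the criterion $p_S^*\le0.02$ has overall T1E rate below $0.025^2$ under every design. Table 1 gives the corresponding values for some restricted ranges.

| Range of $c$ | Largest inflation, all designs | Largest inflation, monotone designs | Sufficient threshold for rate $0.025^2$ |
|---|---|---|---|
| $[1,4]$ | 1.070 | 1.035 | 0.0241 |
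| $[0.5,2]$ | 1.084 | 1.042 | 0.0240 |
| $[1,\infty]$ | 1.168 | 1.084 | 0.0231 |
| $[0.1,10]$ | 1.279 | 1.140 | 0.0221 |

Table 1: Suprema over $\alpha$ from (6), rounded up, and thresholds for $p_S^*$ that are valid under all designs, rounded down.

### 3.2 Recalibration and partial Type-I error control

Fix the range in advance and let $W(\alpha)=\alpha^2K(\alpha)$. Along each ray in the open positive quadrant, $\min_cp_S^*(c)$ decreases continuously and strictly from $1/2$ to $0$. By Theorem 1, $W$ is therefore a continuous increasing bijection from $(0,1/2)$ to $(0,1/4)$. For positive $z_o,z_r$ define

$$
p_S^\dagger(c)=\sqrt{W\{p_S^*(c)\}},\qquad p_S^\ddagger=\min_{c_0\le c\le c_1}p_S^\dagger(c),
$$

and set both to $1$ otherwise. Let $\alpha'$ solve $W(\alpha')=\alpha^2$. Then $p_S^\dagger\le\alpha$ is the same event as $p_S^*\le\alpha'$, and Theorem 1 at level $\alpha'$ gives the following.

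**Corollary 1.** *For every $\alpha<1/2$,*

$$
\max_{\text{designs}}\Pr\{p_S^\dagger(C)\le\alpha\}=\alpha^2,\qquad \Pr(p_S^\ddagger\le\alpha)=\alpha^2\ \text{ under every design.}
$$

As $y_c$ is decreasing, success with either version requires both one-sided $p$-values to be at most $\gamma_{c_1}(\alpha')$. This bounds the partial T1E rate under every design, and also the T1E rate of the replication conditional on the original result. The bound is below $1/2$ only if $c_1$ is finite.

The correction cannot be reduced uniformly in $c$. If thresholds $\alpha(c)$ for $p_S^*(c)$ satisfy $\inf_c\alpha(c)=\alpha''>\alpha'$, then some design has T1E rate at least $W(\alpha'')>\alpha^2$.

One might hope for a criterion that uses the actual $c$, is exact for each fixed $c$, and remains valid under all designs. None exists. Suppose that success means $z_r\ge t_c(z_o)$, with T1E rate $\alpha^2$ for two fixed values $c$ and $c'$. The design that picks the smaller of $t_c(z_o)$ and $t_{c'}(z_o)$ has rate above $\alpha^2$, unless $t_c=t_{c'}$ almost everywhere. Corollary 1 thus offers the two available choices: $p_S^\dagger$ uses the actual $c$ and is exact in the worst case, while $p_S^\ddagger$ uses only the range and is always exact.

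### 3.3 Design of replication studies

Fix a conditional power $1-\beta\ge1/2$. For $z_o>0$, the design of Micheloud et al. takes the smallest $c$ that achieves this power when the original estimate is the true effect:

$$
c(z_o)=\min\{c>0:\ (z_o,\sqrt c\,z_o-z_\beta)\in R_c\}. \tag{8}
$$

Put $c(z_o)=\infty$ for $z_o\le0$. Each $R_c$ is an increasing set, so this design is monotone. Theorem 1(b) and (7) bound its overall T1E rate by $1.28\,\alpha^2$ at $\alpha=0.025$. At small levels it is far from the worst case.

**Proposition 2.** *The overall T1E rate of design (8) is $\alpha^2\{1+o(1)\}$ as $\alpha\downarrow0$.*

## 4 Application

Micheloud et al. (2023, Table 2) report $p_S^*$ for the 18 study pairs of the Experimental Economics Replication Project (Camerer et al., 2016). The replication sample sizes were computed from the original estimates. Eleven pairs have $p_S^*\le0.025$.

Ten of these have $p_S^*\le0.015$. By (7) they remain successful with $p_S^\dagger$, even if no restriction on the design is assumed. The eleventh is the study of Ambrus and Greiner, with $p_S^*=0.024$. For the unrestricted range, (7) gives $p_S^\dagger>0.026$ after allowing for rounding, so this success is lost.

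All reported variance ratios lie in $[0.15,4]$. Had that range been declared beforehand, (6) would give $K<1.22$, and the recalibration would raise each $p$-value below $1/2$ by less than 11%.

## 5 Discussion

The controlled sceptical $p$-value can be given a rigorous overall T1E guarantee when the replication sample size depends on the original result. The cost is small for realistic ranges of $c$. It becomes unbounded as $\alpha\downarrow0$ only if arbitrarily small replications are allowed.

Two questions remain. When $c_0>1$ and $c_1>13$, formula (5) is exact and Theorem 2 bounds it, but we have not found its supremum over $\alpha$. We have also not determined whether design (8) lies above or below $\alpha^2$ at a given level.

Our results assume that the replication sample size is fixed before that study starts. Changing it at an interim analysis alters the null distribution of $z_r$ and needs a separate correction. As in Micheloud et al., the overall rate is not conditional on the selection of original studies for publication.

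# Supporting material

## A The dependence of the success region on $c$

We prove Lemma 1 and Proposition 1. Put

$$
q=\frac mL=\frac{\sqrt c}{1+\sqrt c},\qquad \tau=\frac ym=c^{-1/2},\qquad k=m^2-y^2 .
$$

Then $\ell(A)=2yA+k$. With $\xi=A-L$,

$$
\ell(A)=2y(\xi+b),\qquad A^2-\ell(A)=(A-y)^2-m^2=\xi(\xi+a).
$$

For the moment let $L>0$ and $q\in[0,1]$ be free, and write $R(L,q)=\sqrt L\,R(1,q)$ for the set (2). Under the null, $A$ is standard exponential and independent of the uniform polar angle $\vartheta$, and $\sqrt P=A|\sin2\vartheta|$. The probability of $R(L,q)$ is therefore

$$
Q=\int_L^\infty\Gamma\{A,\ell(A)\}\,dA,\qquad \Gamma(A,\lambda)=\frac{e^{-A}}{2\pi}\arccos\min\{1,\sqrt\lambda/A\}.
$$

It is continuous in $(L,q)$ and decreases strictly in $L$ from $1/4$ to $0$. So $Q=\alpha^2$ defines a continuous function $L(q)$ on $[0,1]$.

Now let $0<q<1$. For $A>L$ define

$$
w(A)=-\partial_\lambda\Gamma\{A,\ell(A)\}=\frac{e^{-A}}{4\pi\sqrt{\ell(A)\{A^2-\ell(A)\}}},\qquad M=\int_L^\infty w(A)\,dA .
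$$

Then $w/M$ is the density of $L+\xi$, with mean $\bar A=L+\mu$. We claim that

$$
\partial_kQ=-M,\qquad \partial_yQ=-2M\bar A,\qquad Q=2Mh. \tag{A.1}
$$

The integrand of $Q$ vanishes for $y<A\le L$, so the lower limit can locally be held fixed. The integrand is absolutely continuous and monotone in $k$ and in $y$, and $M$ and $\bar A$ are continuous. Tonelli's theorem gives the first two identities. The third follows on integrating by parts, because

$$
\frac d{dA}\arccos\frac{\sqrt{\ell(A)}}A=\frac{yA+k}{A\sqrt{\ell(A)\{A^2-\ell(A)\}}},\qquad yA+k=mL+y\xi .
$$

At fixed $q$ we get $\partial_LQ=-2M(mL+y\mu)/L<0$, so $L(q)$ is continuously differentiable on $(0,1)$. Along this curve (A.1) gives $dk=-2\bar A\,dy$, that is, $m\,dm=-(m+\mu)\,dy$. Combining this with $L^2dq=y\,dm-m\,dy$ yields

$$
-\frac{dy}m=\frac{dm}{m+\mu}=\frac{dL}\mu=\frac{dq}{q(1+\tau\mu/L)}. \tag{A.2}
$$

Hence $y$ decreases, while $m$, $L$, $a$ and $b$ increase. Increasing $a$ or $b$ multiplies (3) by a strictly increasing function of $\xi$, so $\mu$ and $\bar A$ increase too. Finally,

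$$
\frac{d\ell(A)}{dq}=2\,\frac{dy}{dq}\,(A-\bar A), \tag{A.3}
$$

which proves Lemma 1.

Two consequences will be used below. First, every $R_c$ lies in $\{A\ge z_\alpha^2,\ P\ge z_\alpha^4\}$, since $L_c\ge L_0=z_\alpha^2$. Secondly, if $z_\alpha^2\le A<L_c$, then $y_c<A<y_c+m_c$, so $\ell_c(A)>A^2\ge P$. The condition $A\ge L_c$ in (2) can thus be relaxed:

$$
R_c=\{z_o,z_r>0:\ A\ge z_\alpha^2,\ P\ge\ell_c(A)\}. \tag{A.4}
$$

By Lemma 1, $\ell_c(A)$ has a unique minimiser $c^*(A)$ in $[c_0,c_1]$, and $c^*$ is non-decreasing.

*Proof of Proposition 1.* Let $c'<c<c''$ and $\alpha=\max\{p_S^*(c'),p_S^*(c'')\}$. Lemma 1 gives $\ell_c(A)<\max\{\ell_{c'}(A),\ell_{c''}(A)\}\le P$, so $p_S^*(c)<\alpha$. The continuous function $p_S^*$ therefore decreases strictly up to a unique minimum and increases strictly after it.

Taking $\alpha=p_S^*(0)$ in Lemma 1 shows that the minimum is at $c=0$ exactly when $A\le\bar A_0$. As $c\downarrow0$ we have $a\to0$, the normalising integral of (3) diverges, and $\mu\to0$. So $\bar A_0=z_\alpha^2=\min\{z_o^2,z_r^2\}$, and the condition is $z_o=z_r$.

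Likewise, with $\alpha=p_S^*(\infty)$, the minimum is at $c=\infty$ exactly when $A\ge\bar A_\infty$. In this limit $m=z_oz_r$, and $L+\xi$ has density proportional to $e^{-A}(A^2-m^2)^{-1/2}$ on $A>m$. Its mean is $m\mathcal K_1(m)/\mathcal K_0(m)$. $\square$

## B The worst-case null distribution

*Proof of Theorem 1(a).* Let $U=\bigcup_{c_0\le c\le c_1}R_c=\{\min_cp_S^*(c)\le\alpha\}$. Every success lies in $U$. By (A.4),

$$
U=\{z_o,z_r>0:\ A\ge z_\alpha^2,\ P\ge\ell_{c^*(A)}(A)\}.
$$

As $c$ runs from $c_0$ to $c^*(A)$ we have $A>\bar A_c>L_c$, except possibly at the endpoints. So (A.3) gives

$$
\Gamma\{A,\ell_{c^*(A)}(A)\}-\Gamma\{A,\ell_{c_0}(A)\}=\int_{y_{c_1}}^{y_{c_0}}2(A-\bar A)_+\,w(A)\,dy .
$$

Integrate over $A\ge z_\alpha^2$. By Tonelli's theorem and (A.1),

$$
\Pr(U)-\alpha^2=\int_{y_{c_1}}^{y_{c_0}}2M\delta\,dy=\alpha^2\int_{y_{c_1}}^{y_{c_0}}\frac\delta h\,dy .
$$

The set $U$ is closed and increasing, so its section at $z_o$ is either empty or a half-line $[t(z_o),\infty)$. In the first case choose $C=c_1$. In the second choose $C=c^*(A)$, with $A$ evaluated at $(z_o,t(z_o))$. That point lies in the increasing set $R_C$, so $R_C$ and $U$ have the same section at $z_o$. This design has success region $U$. $\square$

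*Proof of Theorem 1(b).* Let $c(\cdot)$ be non-increasing, with success region $S$. Put $z^\circ=\sup\{z>0:z^2<L_{c(z)}\}$ and choose $c^\circ\in[c_0,c_1]$ with $L_{c^\circ}=(z^\circ)^2$. Since $L_{c(z)}$ is non-increasing, $c(z_o)\ge c^\circ$ for $z_o<z^\circ$ and $c(z_o)\le c^\circ$ for $z_o>z^\circ$.

Let $U_-$ and $U_+$ be the unions of the $R_c$ over $[c_0,c^\circ]$ and $[c^\circ,c_1]$. Ignore the null set $z_o=z^\circ$.

- A point of $S$ with $z_o<z^\circ$ lies in $U_+$. It is above the diagonal, because $A\ge L_{c^\circ}$.
- A point of $S$ with $z_o>z^\circ$ lies in $U_-$. If it is above the diagonal, it also lies in $R_{c^\circ}\subset U_+$.

So $S$ is contained in $U_+$ above the diagonal and in $U_-$ below it. Both sets are symmetric, and $K-1$ is additive over adjacent ranges. Hence

$$
\Pr(S)\le\tfrac12\{\Pr(U_-)+\Pr(U_+)\}=\tfrac12\alpha^2(1+K).
$$

For equality, use the design of part (a) when $z_o<\sqrt{L_{c_0}}$ and $C=c_0$ otherwise. Its success region agrees with $U$ above the diagonal and with $R_{c_0}$ below it, so it has the stated probability.

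It remains to check that this design is monotone. Let $z_o<z_o'<\sqrt{L_{c_0}}$, and move the point $(z_o,t(z_o))$ along its circle until the first coordinate is $z_o'$. This keeps $A$ fixed and increases $P$, so the point stays in $U$. The value of $A$ at $(z_o',t(z_o'))$ is therefore no larger than at $(z_o,t(z_o))$, and the same holds for $c^*(A)$. $\square$

## C Moments of the boundary distribution

Put

$$
v=2\mu,\qquad \nu=\frac La+\frac Lb=\frac{1+\tau}2+\frac{2\tau}{1+\tau},\qquad D=\Big(1+\frac{\tau\mu}L\Big)\frac hm .
$$

**Lemma 2.** *For $0<c<\infty$:*

*(i) $m/(m+\frac12)\le v<1$ and $v\ge1-\nu/(2L)$.*

*(ii) $\kappa v\le\delta\le12\kappa v/(5+7v)<\kappa$.*

*(iii) $m^2/(m+\mu)\le h\le m+\mu$. If $c\le1$, then also $h\ge m$ and $h\ge(m+\mu)\{1-1/(L+\frac12)\}$.*

*(iv) $1/D\le1+(1-2\tau)_+\min\{1/(2L),\,(1-v)/(\nu v)\}$.*

*Proof.* Let $\psi(\xi)=\xi/(\xi+a)+\xi/(\xi+b)$. Integrating $(gf)'$ over $(0,\infty)$ for $g=\xi$, $g=\xi^2$ and $g=\xi(\xi+a)$ gives, in turn,

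$$
\mathrm E\psi=1-v,\qquad \mathrm E\xi^2=\tfrac32\mu-\tfrac12\mathrm E(\xi\psi),\qquad \mathrm E\Big[\xi(\xi+a)\Big\{1+\frac1{2(\xi+b)}\Big\}\Big]=m+\mu. \tag{C.1}
$$

**(i)** The first identity gives $0<1-v\le\mu\nu/L$. The right side is at most $v/(2m)$ because $b\ge a$, and at most $\nu/(2L)$ because $\mu<1/2$.

**(ii)** The function $\{(\xi+a)(\xi+b)\}^{-1/2}$ is the Laplace transform of a positive measure. So $\xi$ has the law of $VG$, where $G\sim\chi^2(1)/2$ and $V\in(0,1]$ are independent. Here $\mathrm EV=v$ and $\mathrm E\xi^2=\frac34\mathrm EV^2$. As $\psi$ is increasing, $\mathrm E(\xi\psi)\ge\mu(1-v)$, and (C.1) yields

$$
\mathrm EV^2\le v(2+v)/3. \tag{C.2}
$$

Let $\chi(t)=\mathrm E(G-t)_+$. It is convex and decreasing, and

$$
\chi(s^2/2)=s\phi(s)+(1-s^2)\{1-\Phi(s)\},
$$

where $\phi$ is the standard normal density. In particular $\chi(1/2)=\kappa$. We have $\delta=\mathrm E[V\chi\{v/(2V)\}]$. Jensen's inequality given $G$ shows that $\delta\ge\mathrm E(vG-v/2)_+=\kappa v$. For the upper bound we distinguish two cases.

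*The case $v\le1/4$.* Since $V\le1$, we have $\delta\le v\chi(v/2)$. From $\chi(0)=1/2$, $\chi(1/8)<0.408$ and convexity, $\chi(v/2)\le1/2-v/3$. On this range $(5+7v)(1/2-v/3)\le45/16<12\kappa$, as required.

*The case $v\ge1/4$.* Put $\rho=\{1-\Phi(1)\}/\phi(1)=0.6556\ldots$. We first show that

$$
\chi(t)\le\frac\kappa{1-\rho+2\rho t}\qquad(t\ge0). \tag{C.3}
$$

Let $t_0=(1-\rho)/(2\rho)<1/2$ and $g(t)=(t+t_0)\chi(t)$. Then $g'(0)=1/2-t_0>0$, $g'(1/2)=0$, and $g'(t)<0$ for large $t$. So $g'$ has an odd number of positive zeros, counted with multiplicity. If $f_G$ is the density of $G$, then

$$
g'''(t)=f_G(t)\{3-(t+t_0)(1+1/(2t))\},
$$

which has at most two positive zeros. Both $g'$ and $g''$ vanish at infinity, so by Rolle's theorem $g'$ cannot have three zeros. Hence $g$ is largest at $1/2$, which is (C.3).

It follows that $\delta\le\kappa\,\mathrm E\{V\varphi(V)\}$, where $\varphi(t)=t/\{(1-\rho)t+\rho v\}$ is concave and increasing. Apply Jensen's inequality under the law weighted by $V/v$, and then (C.2). This gives $\delta\le\kappa v\,\varphi\{(2+v)/3\}$, that is,

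$$
\frac{\kappa v}\delta\ge1-\frac{2\rho(1-v)}{2+v}\ge1-\frac7{12}(1-v)=\frac{5+7v}{12}.
$$

The second inequality uses $v\ge1/4$ and $\rho<21/32$.

**(iii)** Jensen's inequality gives $h\ge mL/(L+\mu)$, which is at least $m^2/(m+\mu)$ because $L\ge m$. Directly from (4),

$$
m+\mu-h=\mathrm E\,\frac{\xi(\xi+a)}{L+\xi}\ge0 .
$$

If $c\le1$, then $y\ge m$, so $h\ge m$. Also $b\le L$, so $1+1/\{2(\xi+b)\}\ge(L+\frac12)/(L+\xi)$. The last identity in (C.1) then gives $m+\mu\ge(L+\frac12)(m+\mu-h)$.

**(iv)** Let $T=\xi/(L+\xi)$, $u=\mathrm ET$ and $s=u/(1-u)$. By Jensen's inequality $s\le\mu/L<1/(2L)$. Also $h/m=1-(1-\tau)u=(1+\tau s)/(1+s)$. Therefore

$$
D\ge\frac{(1+\tau s)^2}{1+s}\ge\frac{1+2\tau s}{1+s},\qquad\text{so}\qquad \frac1D\le1+(1-2\tau)_+\,s .
$$

It remains to show that $\nu s\le(1-v)/v$ when $\tau\le1/2$. Then $\nu_1=L/a$ and $\nu_2=L/b$ are at most $1$. So $\psi=\sum_j\nu_jT/\{1-(1-\nu_j)T\}$ is convex in $T$, and

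$$
1-v=\mathrm E\psi\ge\sum_{j=1}^2\frac{\nu_js}{1+\nu_js}\ge\frac{\nu s}{1+\nu s}.
$$

This is the required inequality. $\square$

## D Bounds on the inflation factor

*Proof of Theorem 2.* Let $\tau_i=c_i^{-1/2}$. Since $q=1/(1+\tau)$, (5) and (A.2) give

$$
K-1=\int_{m_{c_0}}^{m_{c_1}}J\,dm=\int_{\tau_1}^{\tau_0}\frac\delta D\,\frac{d\tau}{1+\tau},\qquad J=\frac{m\delta}{(m+\mu)h}. \tag{D.1}
$$

By Lemma 2(i)–(iii),

$$
\frac{\kappa m^2}{(m+\frac12)^3}\le J<\frac\kappa m. \tag{D.2}
$$

**Part (b).** Lemma 2(ii) and (iv), with $L\ge z_\alpha^2$, give $\delta/D\le\kappa\{1+1/(2z_\alpha^2)\}$. This is the first bound. Since $m=qL$ and $L$ is increasing, $\log(m_{c_1}/m_{c_0})\ge\Delta$. So (D.2) gives

$$
K-1\ge\kappa\Delta\{1+1/(2m_{c_0})\}^{-3}.
$$

As $\alpha\downarrow0$ we have $m_{c_0}\ge z_\alpha^2/(1+\tau_0)\to\infty$, which proves the limit.

For (6), put

$$
\eta=\frac{5(1-v)}{5+7v},\qquad \omega(\tau)=\frac{12}5\,\frac{(1-2\tau)_+}\nu-1 .
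$$

Lemma 2(ii) and (iv) give

$$
\frac\delta{\kappa D}\le\frac{12v}{5+7v}\Big\{1+\frac{(1-2\tau)_+(1-v)}{\nu v}\Big\}=1+\eta\,\omega(\tau).
$$

The function $\omega$ changes sign once, from positive to negative, at the positive root $\tau^*$ of $53\tau^2+54\tau-19$. As $\tau^*<13^{-1/2}$, (6) follows when $c_1\le13$, and more generally when $\tau_1\ge\tau^*$.

Now let $c_0\le1$ and $\tau_1<\tau^*$. By Lemma 1, $\eta$ is a positive increasing function of $\tau$. Hence $\eta(\tau)\omega(\tau)\le\eta(\tau^*)\omega(\tau)$ for all $\tau$. Since $\tau_0\ge1$,

$$
\int_{\tau_1}^{\tau_0}\frac{\omega\,d\tau}{1+\tau}\le\int_0^1\frac{\omega\,d\tau}{1+\tau}=\frac{12}5\int_0^{1/2}\frac{2-4\tau}{1+6\tau+\tau^2}\,d\tau-\log2 .
$$

Dropping $\tau^2$ from the denominator bounds the right side by

$$
\frac{12}5\Big(\frac49\log4-\frac13\Big)-\log2<-0.01 .
$$

This proves (6).

Finally let $c_0\ge81$, so that $\tau\le1/9$ and $1-2\tau-\nu\ge1/45$. By Lemma 2(i), $\mu=1/2+O(1/L)$. Since $\mathrm E\xi^2\le3/4$, it follows that $u=1/(2L)+O(L^{-2})$ and $D=1-(1-2\tau)/(2L)+O(L^{-2})$, uniformly in $\tau\le1/9$. With $\delta\ge\kappa\{1-\nu/(2L)\}$ we obtain

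$$
\frac\delta{\kappa D}\ge1+\frac{1-2\tau-\nu}{2L}-O(L^{-2}).
$$

For small $\alpha$ this exceeds $1$ on the whole range, because $L\ge z_\alpha^2$. So (6) fails.

**Part (a).** By (D.2), $K-1<\kappa\log(m_{c_1}/m_{c_0})$. This is less than $\frac12\kappa\log(c_1/c_0)$, because $m=\sqrt c\,y$ and $y$ decreases. For sharpness, first let $\alpha\downarrow0$ and use part (b). Then let $c_0\downarrow0$ with $c_1/c_0$ fixed, so that $\Delta\to\frac12\log(c_1/c_0)$.

**Part (c).** We have $m_1=\zeta^2/4$ and $m_\infty=L_\infty>L_1=\zeta^2/2$. Integrating the lower bound in (D.2) over $(0,\zeta^2/2)$ gives

$$
K-1>\kappa\Big\{\log x-\frac32+\frac2x-\frac1{2x^2}\Big\},\qquad x=1+\zeta^2, \tag{D.3}
$$

which implies the stated lower bound.

For the upper bound, split the range at $c=1$. By (6), the part $c\ge1$ contributes less than $\kappa\log2$ to (D.1). For $c\le1$ we have $h\ge m$, and Lemma 2(ii) gives $\kappa/\delta\ge1$ and $\kappa\mu/\delta\ge5/24$. So $J\le\kappa/(m+5/24)$, and this part contributes at most $\kappa\log(1+\frac65\zeta^2)$. The last assertion follows from $\zeta^2\sim4\log(1/\alpha)$. $\square$

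## E The usual significance levels

We prove (7). For $\alpha\le0.025$ we have $\zeta>3.02$. The right side of (D.3) increases with $x$, which gives $K>1.24$.

For the upper bounds let $\lambda=1-1/(z_\alpha^2+\frac12)$, $t=\mu/m$ and $r=\sqrt{1+28m/5}$. For $c\le1$, Lemma 2(ii) and (iii) give

$$
\frac{24\kappa}{\lambda J}\ge(1+t)^2\Big(\frac5t+14m\Big)\ge10+14m+\frac5t+(5+28m)t\ge\frac52(r+1)(r+3).
$$

The last step is the inequality between the arithmetic and geometric means. Integrate with $dm=\frac5{14}r\,dr$ and add $\kappa\log2$ for the part $c\ge1$. With $r_1=\sqrt{1+7\zeta^2/5}$, the result is

$$
K<1+\kappa\log2+\frac{12\kappa}{7\lambda}\Big\{3\log\frac{r_1+3}4-\log\frac{r_1+1}2\Big\}.
$$

For $\alpha=0.025$ we have $\lambda>0.769$ and $r_1<3.726$, so $K<1.546$. For $\alpha=0.02$ we have $\lambda>0.787$ and $r_1<3.873$, so $K<1.555$. $\square$

## F The conditional power design

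*Proof of Proposition 2.* From $\alpha^2\le\Pr(A\ge L_c)=e^{-L_c}$ we get

$$
z_\alpha^2\le L_c\le\log(1/\alpha^2)=z_\alpha^2\{1+o(1)\},
$$

uniformly in $c$. Fix $\varepsilon\in(0,1)$ and put $c_0=(1-\varepsilon)^2$ and $c_1=(1+\varepsilon)^2$. The point $(1,1+\varepsilon)$ is interior to $R_{c_1}/\sqrt{L_{c_1}}$, a set that does not depend on $\alpha$. Choose $d\in(0,1)$ so small that $(1-d)(1,1+\varepsilon)$ is also interior and $(1+d)^{-2}>1-\varepsilon$.

Suppose that $|z_o/z_\alpha-1|\le d$. For small $\alpha$ the point $(z_o,\sqrt{c_1}z_o-z_\beta)$ lies in $R_{c_1}$, so $c(z_o)\le c_1$. Every $R_c$ lies in $\{z_oz_r\ge z_\alpha^2\}$, and $z_\beta\ge0$. So (8) also gives $\sqrt{c(z_o)}\,z_o^2\ge z_\alpha^2$, and hence $c(z_o)\ge c_0$.

For all other $z_o$, a point of any $R_c$ has

$$
A\ge\tfrac12(z_o^2+z_\alpha^4/z_o^2)\ge(1+d')z_\alpha^2,
$$

with $d'>0$ depending only on $d$. Such points have total probability at most $\exp\{-(1+d')z_\alpha^2\}=o(\alpha^2)$.

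Truncating the design to $[c_0,c_1]$ therefore changes its T1E rate by $o(\alpha^2)$. By Lemma 1 and (A.4), the success region of the truncated design contains $R_{c_0}\cap R_{c_1}$, and it is contained in $U$. Its probability thus lies between $(2-K)\alpha^2$ and $K\alpha^2$. By Theorem 2(a),

$$
K-1<\kappa\log\frac{1+\varepsilon}{1-\varepsilon},
$$

and letting $\varepsilon\downarrow0$ completes the proof. $\square$
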